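\documentclass[12pt,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{The optimal rate of asymptotic commutativity\\ for twist deformed quantum fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the commutator of two twist deformed Wightman
fields with parameters $\theta$ and $-\theta$ can decrease at
spacelike separation. Decrease of every order less than two was
established by Soloviev. We prove that, if each field is averaged
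with a suitable test function, the commutator is bounded on a dense
domain by $\exp\{-d^2/4\ell^2+o(d^2)\}$, where $d$ is the distance to
the light cone and $\ell^2$ is the maximum of $p\theta q$ over null
momenta of unit energy. For every $\theta\ne0$, the constant
$1/4\ell^2$ is the best that holds in all Wightman theories, whatever
Schwartz test functions are used. If the test function of the two
points is not required to factorize, every order of decrease occurs.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Fields on a spacetime with noncommuting coordinates,
$[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}$~\cite{DFR}, are not
expected to be local, and one would like to know how small their
commutators can be at large spacelike distances. A model independent
setting for this question is the twist
deformation~\cite{GL1,GL2,S08}, which assigns a family of fields
$\phi^\theta$ to each Wightman field $\phi$. Grosse and Lechner found
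that $\phi^\theta$ and $\phi^{-\theta}$ commute when localized in a
suitable pair of opposite wedges. The operator-algebraic form of this
construction is the warped convolution~\cite{BS,BLS}, whose
scattering theory is treated in~\cite{DD}.

The other spacelike directions were studied by Soloviev~\cite{S14}.
His Theorem~2 concerns test functions in the Gelfand-Shilov space
$W^\sigma_\rho$ and vectors generated by test functions in $W^\sigma$.
It states that the smoothed matrix elements of
$[\phi_1^\theta(x_1),\phi_2^{-\theta}(x_2)]$ decrease like
$\exp(-c|x_1-x_2|^\rho)$ in closed spacelike cones if
$\rho<\sigma'=\sigma/(\sigma-1)$. As $W^\sigma_\rho$ is trivial for
$\rho>\sigma$, this forces $\rho<2$. The concluding section
of~\cite{S14} announces, without proof, an extension property of
Gaussian type on a scale of order $\sqrt{|\theta|}$. This is a form of
the $\theta$-locality proposed in~\cite{S07}. For a different
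operator, the star square ${:}\varphi\star\varphi{:}$ of a free field,
Gaussian bounds on certain matrix elements were obtained
in~\cite{S08,S10}. To our knowledge, neither the best constant nor a
lower bound valid for general test functions has been found.

Here we obtain both. Let $\cN$ be the set of null momenta
$n=(1,\mathbf n)$, $|\mathbf n|=1$, and put
\begin{equation}
\ell^2=\max_{n,n'\in\cN}n_\mu\theta^{\mu\nu}n'_\nu,\qquad
d(\xi)=\max\{|\bxi|-|\xi^0|,\,0\}.
\label{1.1}
\end{equation}
We exhibit a test function $f$, depending only on $\theta$, such that
in every Wightman theory
\begin{equation}
\bigl\|[\phi_1^\theta(f_{x_1}),\phi_2^{-\theta}(f_{x_2})]\,\Phi\bigr\|
\le C(1+|x_1|+|x_2|)^{2N}
\exp\Bigl\{-\frac{d^2}{4\ell^2}+o(d^2)\Bigr\},\qquad d=d(x_1-x_2),
\label{1.2}
\end{equation}
for all $\Phi$ in a dense domain. Here $f_x=f(\cdot-x)$. We then prove
that $1/4\ell^2$ cannot be increased by any choice of test functions.
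Both statements hold for every antisymmetric $\theta\neq0$, degenerate
or not, and in every Lorentz frame.

The lower bound is an uncertainty principle of Hardy's
type~\cite{H}. Such principles are known for the short-time Fourier
transform and the Wigner function~\cite{GZ,BDJ}, and de Gosson and
Luef~\cite{dGL} related them to a matrix inequality of the kind used
below. They require decrease in all directions of phase space. The
commutator supplies less information, because the test functions enter
it through a convolution with a causal distribution, and only momentum
transfers in the forward cone are seen on the vacuum.

Section~\ref{S2} contains the basic estimate. In Sec.~\ref{S3}, we use
it to remove the restriction $\rho<\sigma'$ and to show that
nonfactorized test functions admit decrease of any order. The
bound~\eqref{1.2} is derived in Sec.~\ref{S4}. Its optimality is
proved in Sec.~\ref{S5} for the Wick square of a massive field and
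test functions with entire Fourier transforms, and in Sec.~\ref{S6}
for a massless model and arbitrary Schwartz functions. In
Sec.~\ref{S7}, we indicate what remains open.

\section{Twist deformation of the field commutator}\label{S2}

Momenta $p=(p_0,\mathbf p)$ carry lower indices. We write
$p\cdot x=p_\mu x^\mu$, $p\theta q=p_\mu\theta^{\mu\nu}q_\nu$,
$(p,q)=p_0q_0-\mathbf p\mathbf q$, $p^2=(p,p)$, and
$\hat f(p)=\int f(x)e^{ip\cdot x}dx$. The open forward cone is $V^+$,
and $|\cdot|$ is the Euclidean norm. We also use the norm
\[
|\zeta|_*=|\zeta^0|+|\boldsymbol\zeta|=\max_{n\in\cN}|n\cdot\zeta|
\]
on spacetime. The closed light cone is the set $\{d=0\}$, and
\begin{equation}
d(\xi)\le d(v)+|\xi-v|_*.
\label{2.1}
\end{equation}
Throughout, $\theta\ne0$. Since $\cN$ spans $\oR^4$, we have $\ell>0$.
The constants $C$, $c$, $M$ may change from line to line.

Consider a Wightman theory~\cite{SW} with Hilbert space $\mathcal H$
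and vacuum $\Omega$. Its domain is spanned by the vectors
\[
\Phi(g)=\int g(y_1,\dots,y_\nu)\,
\phi_{\iota_1}(y_1)\cdots\phi_{\iota_\nu}(y_\nu)\Omega\,dy,
\qquad g\in S(\oR^{4\nu}).
\]
Let $q=(q_1,\dots,q_\nu)$ be the argument of $\hat g$ and
$Q=\sum_jq_j$. The vacuum corresponds to $\nu=0$ and $Q=0$. By
definition~\cite{GL2,S08}, $\phi^\theta(f)\Phi(g)$ is the vector of
the same form with an additional factor $\phi$ on the left and with
the test function whose Fourier transform is
$e^{-\frac i2p\theta Q}\hat f(p)\hat g(q)$.

Let $\phi_1$ and $\phi_2$ be field components that commute or
anticommute at spacelike separation, and let $[\,,]$ be the
corresponding bracket. We put
$\cC(f_1\otimes f_2)=[\phi_1^\theta(f_1),\phi_2^{-\theta}(f_2)]$ and
extend $\cC(F)\Phi(g)$ by continuity to $F\in S(\oR^8)$. As observed
in~\cite{GL2,S14}, the two orders of the factors produce the same
multiplier. Therefore
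\begin{equation}
\cC(F)\Phi(g)=u(H),\qquad
\hat H(p_1,p_2,q)=
e^{-\frac i2(p_1\theta p_2+(p_1-p_2)\theta Q)}\hat F(p_1,p_2)\hat g(q),
\label{2.2}
\end{equation}
where $u$ is the $\mathcal H$-valued tempered distribution determined
by $u(f_1\otimes f_2\otimes g)=[\phi_1(f_1),\phi_2(f_2)]\Phi(g)$. By
locality, $u$ vanishes where its first two arguments are spacelike
separated.

For $x=(x_1,x_2)$, we put $F_x=F(\cdot-x)$ and $\xi=x_1-x_2$. We
describe $F$ by its Fourier transform in the center-of-mass variable,
\[
\tilde F(K,\eta)=\int F(X+\eta/2,X-\eta/2)\,e^{iK\cdot X}dX.
\]
This transform was used for the star square in~\cite{S08}, and the
idea of viewing the deformation as a momentum dependent translation is
that of~\cite{BS,BLS}. For an integer $N$, let
\[
M_F(K,\eta)=(1+|K|+|\eta|)^N\max_{|\kappa|\le N}|\partial^\kappa\tilde F(K,\eta)|,
\qquad
M_g(q)=(1+|q|)^N\max_{|\kappa|\le N}|\partial^\kappa\hat g(q)|.
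\]

\begin{lemma}\label{L1}
There are $N$ and $C$, depending only on $\theta$ and on the fields
involved, such that
\begin{equation}
\|\cC(F_x)\Phi(g)\|\le C(1+|x|)^{2N}\sup M_F(K,\eta)M_g(q),
\label{2.3}
\end{equation}
where the supremum is over all $K$, $\eta$, $q$ satisfying
\begin{equation}
|\theta(K/2+Q)-\eta|_*\ge d(\xi)-1.
\label{2.4}
\end{equation}
\end{lemma}

{\it Proof.} Put $K=p_1+p_2$ and $r=(p_1-p_2)/2$. Then
$p_1\theta p_2=r\theta K$, and the multiplier in~\eqref{2.2} equals
$\exp\{-ir\theta(K/2+Q)\}$. Since $r$ is conjugate to the relative
coordinate $v$, this multiplier acts as a translation in $v$. Let $H$
correspond to $F_x$, and let $\tilde H$ be its Fourier transform in
all variables except $v$. Then
\begin{equation}
\tilde H(K,v,q)=e^{iK\cdot(x_1+x_2)/2}\,\tilde F(K,\eta)\,\hat g(q),
\qquad \eta=v-\xi+\theta(K/2+Q).
\label{2.5}
\end{equation}
Choose a smooth function $\chi(v)$ with bounded derivatives that
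equals $1$ near the light cone and vanishes for $d(v)>1$. Then
$u(H)=u(\chi H)$. The partial Fourier transformation is an
automorphism of $S$, so for some $N$,
\[
\|u(H)\|\le C\sup_{d(v)\le1}\,\sup_{K,q}\,(1+|K|+|v|+|q|)^N
\max_{|\kappa|\le N}|\partial^\kappa\tilde H(K,v,q)|.
\]
We insert~\eqref{2.5}. The derivatives of the exponential contribute
at most $C(1+|x|)^N$, and $|v|\le C(|x|+|K|+|\eta|+|q|)$. Finally,
$d(v)\le1$ implies~\eqref{2.4} by~\eqref{2.1}. The lemma is proved.

\section{Decrease of arbitrary order}\label{S3}

Lemma~\ref{L1} involves the decrease of $F$ in the relative variable
and its smoothness in the center-of-mass variable. These two
properties can be prescribed independently.

\begin{theorem}\label{T1}
Let $F\in S(\oR^8)$, $g\in S(\oR^{4\nu})$, $d=d(\xi)$, and
$I(x)=(1+|x|)^{-2N}\|\cC(F_x)\Phi(g)\|$.

{\rm(a)} For every $L$, we have $I(x)\le C_L(1+d)^{-L}$.

{\rm(b)} If $M_F\le C\exp\{-a|\eta|_*^\rho-b|K|^\tau\}$ and
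$M_g\le C\exp\{-b|q|^\tau\}$ with $a,b,\rho,\tau>0$, then
\[
I(x)\le C\exp\{-c\,d^{\min(\rho,\tau)}\}
\]
for some $c>0$. If $\tau>\rho$, any $c<a$ is admissible.

{\rm(c)} If $\tilde F$ and $\hat g$ have compact supports, then
$\cC(F_x)\Phi(g)=0$ for all sufficiently large $d$.
\end{theorem}

{\it Proof.} Condition~\eqref{2.4} implies
$|\eta|_*+c_1(|K|+|q|)\ge d-1$. Since $M_FM_g$ decreases rapidly, this
gives~(a). In case~(c), the supremum in~\eqref{2.3} is zero for large
$d$. To prove~(b), fix $0<\varepsilon<1$. Then either
$|\eta|_*\ge(1-\varepsilon)(d-1)$ or
$\max(|K|,|q|)\ge\varepsilon(d-1)/2c_1$. For $d\ge1$, the supremum is
therefore at most
\[
C\exp\{-a(1-\varepsilon)^\rho(d-1)^\rho\}+C\exp\{-c_\varepsilon(d-1)^\tau\},
\qquad c_\varepsilon>0,
\]
which completes the proof.

\medskip

Recall that $W^\sigma_\rho$ consists of the entire functions bounded
by $C\exp\{-a|\Re z|^\rho+b|\Im z|^\sigma\}$ for some $a,b>0$. The
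condition $g\in W^\sigma$ means that
$|\partial^\kappa\hat g(q)|\le C_\kappa e^{-b|q|^{\sigma'}}$ for some
$b>0$ and all $\kappa$ if $\sigma>1$, and that $\hat g\in C_0^\infty$
if $\sigma=1$. Let $D^\sigma$ be the span of $\Omega$ and the vectors
$\Phi(g)$ with $g\in W^\sigma$. It is dense in $\mathcal H$.

\begin{remark}\label{R1}{\rm
If $F\in W^\sigma_\rho$ and $g\in W^\sigma$, then a shift of the
$X$-contour and Cauchy's inequalities show that~(b) applies with
$\tau=\sigma'$. In a closed cone on which $d(\xi)>0$ for $x\neq0$, we
have $|x|\le Cd$, so the polynomial factor can be absorbed. We thus
obtain decrease of order $\min(\rho,\sigma')$ for all
$\rho\le\sigma$. The case $\rho<\sigma'$ is that of~\cite{S14}. For
functions of the form $F_1(x_1+x_2)F_2(x_1-x_2)$, both $\rho$ and
$\tau$ can be arbitrarily large. The functions in~(c) are dense in
$S(\oR^8)$.}
\end{remark}

\section{The elementary length and Gaussian decrease}\label{S4}

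From now on, $F=f_1\otimes f_2$, so that $\cC(F)$ is the bracket of
two averaged fields. The best test function is found from the
following description of $\ell$. The second half of its proof is the
classical argument for Finsler's lemma~\cite{F}.

\begin{lemma}\label{L2}
The number $\ell^2$ is the minimum of $s+t$ over all real matrices
$\Sigma=\diag(s,t,t,t)$ such that $\Sigma+i\theta\ge0$. Every such
matrix has $s\ge0$ and $t>0$, and
\begin{equation}
|p\theta q|^2\le(p\Sigma p)(q\Sigma q),\qquad p,q\in\oR^4.
\label{4.1}
\end{equation}
\end{lemma}

{\it Proof.} For $z=p+iq$, we have
$\bar z(\Sigma+i\theta)z=p\Sigma p+q\Sigma q-2p\theta q$. Hence
$\Sigma+i\theta\ge0$ implies $\Sigma\ge0$ and~\eqref{4.1}. Taking
$p,q\in\cN$, we obtain $s+t\ge\ell^2$. If $t=0$, then~\eqref{4.1}
gives $\theta=0$, which is excluded.

To show that $\ell^2$ is attained, consider the Hermitian forms
\[
H_1(z)=\ell^2|z_0|^2+i\bar z\theta z,\qquad
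H_2(z)=|\mathbf z|^2-|z_0|^2 .
\]
Let $H_2(z)=0$, that is, $p^2+q^2=0$. Multiplying $z$ by a phase, we
may assume that $\Re z^2=p^2-q^2=0$. Then $p$ and $q$ are real
multiples of elements of $\cN$, and
$2p\theta q\le2\ell^2|p_0q_0|\le\ell^2|z_0|^2$. Thus $H_1\ge0$
wherever $H_2=0$.

Now let $H_2(z)=1$ and $H_2(w)=-1$. The phase of $w$ can be chosen so
that $H_2(z\pm w)=0$, and then
$2H_1(z)+2H_1(w)=H_1(z+w)+H_1(z-w)\ge0$. Consequently, there is a real
$t$ with $-H_1(z)\le t\le H_1(w)$ for all such $z$ and $w$. This means
that $H_1+tH_2\ge0$, which is the required inequality with
$s=\ell^2-t$. The lemma is proved.

\medskip

For the standard matrix of~\cite{GL1,GL2}, whose independent nonzero
entries are $\theta^{01}=\vartheta_e$ and $\theta^{23}=\vartheta_m$,
the condition $\Sigma+i\theta\ge0$ reads $s\ge0$,
$st\ge\vartheta_e^2$, $t\ge|\vartheta_m|$. Hence
\[
\ell^2=\begin{cases}
2|\vartheta_e|,& |\vartheta_m|\le|\vartheta_e|,\\
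|\vartheta_m|+\vartheta_e^2/|\vartheta_m|,& |\vartheta_m|>|\vartheta_e|.
\end{cases}
\]

For general $\theta$, we fix a minimizing pair $(s,t)$ and put
\begin{equation}
f(x)=\gamma(x^0)\,e^{-|\mathbf x|^2/t}.
\label{4.2}
\end{equation}
Here $\gamma(x^0)=e^{-(x^0)^2/s}$ if $s>0$. If $s=0$, which
by~\eqref{4.1} can happen only for space-space noncommutativity,
$\gamma$ is any nonzero function in $C_0^\infty(\oR)$.

\begin{theorem}\label{T2}
Let $f$ be given by~\eqref{4.2}, and let $\Phi\in D^\sigma$ with
$1\le\sigma<2$. Then there are $C$, $c$, and $N$ such that for all
$x_1,x_2\in\oR^4$,
\begin{equation}
\bigl\|[\phi_1^\theta(f_{x_1}),\phi_2^{-\theta}(f_{x_2})]\,\Phi\bigr\|
\le C(1+|x|)^{2N}\exp\Bigl\{-\frac{d^2}{4\ell^2}+c\,d^{\sigma}\Bigr\},
\qquad d=d(x_1-x_2).
\label{4.3}
\end{equation}
\end{theorem}

{\it Proof.} It suffices to consider $\Phi=\Phi(g)$. Let
$F=f\otimes f$ and $\cE=\cE_1+\cE_2$, where
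\[
\cE_1=\tfrac18K\Sigma K,\qquad
\cE_2=\frac{(\eta^0)^2}{2s}+\frac{|\boldsymbol\eta|^2}{2t},
\]
and the first term of $\cE_2$ is omitted if $s=0$. For $s>0$, Gaussian
integration gives $\tilde F=\mathrm{const}\cdot e^{-\cE}$. For $s=0$,
the constant is replaced by a Schwartz function of $(K_0,\eta^0)$ that
vanishes for $|\eta^0|$ greater than some $c_0$. In both cases,
$M_F\le C(1+\cE)^Ne^{-\cE}$.

If $n\in\cN$, then $n\Sigma n=\ell^2$. By~\eqref{4.1} and the Schwarz
inequality, we have on the support of $\tilde F$
\[
|n\cdot(\theta K/2-\eta)|\le\ell\sqrt{2\cE_1}+\ell\sqrt{2\cE_2}+c_0
\le2\ell\sqrt{\cE}+c_0 .
\]
Thus~\eqref{2.4} implies $2\ell\sqrt\cE\ge d-c_1(1+|q|)$, and hence
\[
\cE\ge\frac{d^2}{4\ell^2}-c_2\,d\,(1+|q|).
\]
We use the inequality
$(1+\cE)^Ne^{-\cE}\le C\varepsilon^{-N}e^{-(1-\varepsilon)\cE}$ with
$\varepsilon=(1+d)^{-2}$. It shows that the supremum in~\eqref{2.3}
does not exceed
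\[
C(1+d)^{2N}e^{-d^2/4\ell^2+c_2d}\,\sup_q e^{c_2d|q|}M_g(q).
\]
The last supremum is at most $Ce^{cd^\sigma}$. For $\sigma=1$, this
follows from the compactness of the support of $\hat g$. For
$\sigma>1$, it follows from $M_g\le Ce^{-b|q|^{\sigma'}}$ and Young's
inequality. This proves~\eqref{4.3}.

\section{Optimality in the presence of a mass gap}\label{S5}

To prove optimality, it is enough to apply the commutator to the
vacuum at nearly equal times. We put
\[
T(\xi)=[\phi_1^\theta(f_{1,\xi}),\phi_2^{-\theta}(f_2)]\,\Omega,
\qquad f_{1,\xi}=f_1(\cdot-\xi),
\]
and ask for which $a$ there are $C$ and $t_0>0$ such that
\begin{equation}
\|T(\xi)\|\le Ce^{-a|\bxi|^2}\qquad\text{for }|\xi^0|\le t_0 .
\label{5.1}
\end{equation}
By the uniform boundedness principle, it would be equivalent to
require this of every matrix element $\langle\Psi,T(\xi)\rangle$,
$\Psi\in\mathcal H$, with $C$ depending on $\Psi$, as in~\cite{S14}.
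Theorem~\ref{T2} shows that every $a<1/4\ell^2$ is admissible if
$f_1=f_2=f$.

We need two elementary tools. First, for a ball $B$, an integer
$j\ge0$, and $0<\varepsilon<1$, there are $J$ and $C$, independent of
the center of $B$, such that
\begin{equation}
\|Y\|_{C^j(B)}\le C\|Y\|_{L^2(B)}^{1-\varepsilon}\|Y\|_{C^J(B)}^{\varepsilon}.
\label{5.2}
\end{equation}
This follows from Sobolev's embedding theorem and the interpolation
inequality for intermediate derivatives~\cite{AF}. The second tool is
a Paley-Wiener estimate. For $m\ge0$, we write
$d\mu(p)=\mathrm{sgn}(p_0)\,\delta(p^2-m^2)\,dp$.

\begin{lemma}\label{L3}
Let $A\in S(\oR^4)$ and $U(\xi)=\int A(p)e^{ip\cdot\xi}d\mu(p)$.
Suppose that $|U|+|\partial_0U|\le Be^{-|\bxi|^2/4\lambda}$ at
$\xi^0=0$. Let $u_j(\mathbf p)=(2\pi)^{-3}\int
\partial_0^jU(0,\bxi)e^{-i\mathbf p\bxi}d\bxi$ for $j=0,1$. Then the
entire function $p_0u_0(\mathbf p)-iu_1(\mathbf p)$ coincides with $A$
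on the real mass shell and is bounded on $\oC^4$ by
$C_\lambda B(1+|p|)\,e^{\lambda|\Im\mathbf p|^2}$.
\end{lemma}

{\it Proof.} Let $\omega=(\mathbf p^2+m^2)^{1/2}$ and
$A_\pm=A(\pm\omega,\mathbf p)$. Then $u_0=(A_+-A_-)/2\omega$ and
$u_1=i(A_++A_-)/2$, so $A_\pm=\pm\omega u_0-iu_1$. For $m=0$, this
extends to $\mathbf p=0$ by continuity. The bound follows by Gaussian
integration.

\medskip

Both of our models contain a free Hermitian scalar field $\varphi$ of
mass $m$, whose commutator is a constant multiple of
$\int e^{ip\cdot(y_1-y_2)}d\mu(p)$. The test function in~\eqref{2.2}
that corresponds to $T(\xi)$ is given by
\[
\hat H(k+r,k-r)=e^{i(k+r)\cdot\xi}A_k(r),\qquad
A_k(r)=\hat f_1(k+r)\hat f_2(k-r)e^{-ir\theta k}.
\]
Hence, for $k_1=k+l$ and $k_2=k-l$,
\begin{equation}
\int H(y_1,y_2)\,[\varphi(y_1),\varphi(y_2)]\,
e^{ik_1\cdot y_1+ik_2\cdot y_2}dy_1dy_2
=\mathrm{const}\cdot e^{ik_1\cdot\xi}\,U(\xi;k,l),
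\label{5.3}
\end{equation}
where
\[
U(\xi;k,l)=\int A_k(l+p)\,e^{ip\cdot\xi}d\mu(p).
\]
The function $U$ is smooth in all variables, and each of its
derivatives is polynomially bounded.

\begin{theorem}\label{T3}
Let $m>0$ and $\phi_1=\phi_2={:}\varphi^2{:}$. Let $f_1$ and $f_2$ be
nonzero Schwartz functions whose Fourier transforms extend to entire
functions. If~\eqref{5.1} holds, then $a\le1/4\ell^2$.
\end{theorem}

The hypothesis covers the function~\eqref{4.2} and all nonzero
elements of the spaces $W^\sigma_\rho$ with $\rho>1$.

\medskip

{\it Proof.} Suppose that $a>1/4\ell^2$, and fix $\lambda$ with
$1/4a<\lambda<\ell^2$. We show that the entire function
\[
h(\zeta)=\hat f_1(\zeta)\,\overline{\hat f_2(\bar\zeta)},\qquad\zeta\in\oC^4,
\]
vanishes identically, which is impossible.

By Wick's theorem, the undeformed commutator equals
$4[\varphi(y_1),\varphi(y_2)]\,{:}\varphi(y_1)\varphi(y_2){:}$ plus a
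$c$-number. By~\eqref{5.3}, the two-particle wave function of $T(\xi)$
is a nonzero constant times $e^{ik_1\cdot\xi}Y$, where
\[
Y=U(\xi;k,l)+e^{-2il\cdot\xi}\,U(\xi;k,-l)
\]
and $k_{1,2}=k\pm l$ lie on the upper mass shell. We
apply~\eqref{5.2} to $Y$ as a function of
$(\xi,\mathbf k_1,\mathbf k_2)$, on balls of a fixed small radius
centered at points with $\xi^0=0$. The $L^2$ norms are controlled
by~\eqref{5.1}, up to a polynomial factor coming from the invariant
measure, and the $C^J$ norms are polynomially bounded. For small
$\varepsilon$, we obtain
\[
|\partial_\xi^\kappa Y|\le C(1+|k|+|l|)^Me^{-|\bxi|^2/4\lambda},
\qquad \xi^0=0,\quad|\kappa|\le3 .
\]
The operator $(-i\partial_\xi+2l)^2-m^2$ annihilates the second term
of $Y$. It multiplies the integrand of the first term by
$(p+2l)^2-m^2=4(l,l+p)$. Lemma~\ref{L3} therefore gives
\begin{equation}
|(l,l+p)\,A_k(l+p)|\le C(1+|k|+|l|+|p|)^Me^{\lambda|\Im\mathbf p|^2},
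\qquad p\in\oC^4,\quad p^2=m^2.
\label{5.4}
\end{equation}
Here we used that two entire functions which agree on the real mass
shell also agree on the complex one. Indeed, the latter is a connected
complex manifold containing the former as a maximally real
submanifold.

Now let $n$ and $n'$ be forward null vectors, not necessarily of unit
energy, such that
\begin{equation}
n\theta n'>\lambda\max(n_0^2,n_0'^2).
\label{5.5}
\end{equation}
These pairs form a nonempty open set because $\lambda<\ell^2$. The
vectors $n$ and $n'$ are not proportional, so $(n,n')>0$. Choose real
$e_1$, $e_2$ orthogonal to $n$, $n'$ with $(e_i,e_j)=-\delta_{ij}$.
Let $z=\alpha+i\beta$ range over the region
\begin{equation}
\alpha>0,\qquad\beta>0,\qquad2\alpha\beta\,(n,n')\ge m^2+1 .
\label{5.6}
\end{equation}
Then $z(n-in')=k+iy$, where $k=\alpha n+\beta n'$ and
$y=\beta n-\alpha n'$, and $k^2=-y^2=2\alpha\beta(n,n')$. We put
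\[
R=(k^2-m^2)^{1/2}\ge1,\qquad l=Re_1,\qquad
p(\tau)=iy-R(e_1\cos\tau+e_2\sin\tau).
\]
The vectors $k\pm l$ lie on the upper mass shell, $p(\tau)^2=m^2$ for
all $\tau\in\oC$, and $l+p(0)=iy$. On the circle $|\tau|=1/R$, we have
\[
|(l,l+p(\tau))|=R^2|1-\cos\tau|\ge\tfrac13,\qquad
|\Im\mathbf p(\tau)|\le|\mathbf y|+C .
\]
By~\eqref{5.4} and the maximum principle in $\tau$, it follows that
$|A_k(iy)|\le C\exp\{\lambda|\mathbf y|^2+C|z|\}$. On the other hand,
\[
|A_k(iy)|=|h(k+iy)|\,e^{y\theta k},\qquad
y\theta k=|z|^2\,n\theta n',\qquad
|\mathbf y|^2\le\max(n_0^2,n_0'^2)|z|^2+C\alpha\beta .
\]
In view of~\eqref{5.5}, there is $c>0$ such that
\[
|h(z(n-in'))|\le C\exp\{-c|z|^2+C\alpha\beta+C|z|\}
\]
in the region~\eqref{5.6}. The map $z\mapsto z^2$ takes this region
onto a half-plane, on whose boundary $\alpha\beta$ is constant. We
obtain a function of exponential type in a half-plane that decreases
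exponentially along the boundary line. Such a function is zero by
Carlson's theorem (\cite{T}, Sec.~5.8). Thus $h(z(n-in'))=0$ for all
$z\in\oC$.

The same holds with $n$ replaced by $\varrho n$ for real $\varrho$
near $1$, and hence, by analyticity, for all complex $\varrho$.
Therefore $h$ vanishes on the span of $n$ and $n'$. The tangent
hyperplanes to the light cone at $n$ and $n'$ are different, so the
sums $n+n'$ of the pairs satisfying~\eqref{5.5} fill an open subset of
$\oR^4$. We conclude that $h\equiv0$, and the theorem is proved.

\begin{remark}\label{R2}{\rm
For this model, some restriction on the test functions is necessary.
Let $g_j\in C_0^\infty$ be nonzero and $\hat f_j(p)=w(p^2)\hat g_j(p)$,
where $w$ is smooth, vanishes for $p^2\le m^2$, and equals $1$ for
$p^2\ge4m^2$. For $p$ on the mass shell, one of the vectors $k_1+p$,
$k_2-p$ has a nonpositive square, so the two-particle component of
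$T(\xi)$ is zero. The vacuum component equals that of the undeformed
commutator averaged with the $g_j$. Thus $T(\xi)=0$ for large
$d(\xi)$, although $\phi_j(f_j)\Omega\ne0$.}
\end{remark}

\section{Optimality for arbitrary test functions}\label{S6}

We now give a model in which no such restriction is needed. The
analyticity of the test functions must then be deduced
from~\eqref{5.1}, which is the purpose of the next two lemmas.

\begin{lemma}\label{L4}
Let $g_1,g_2\in C^\infty(\oR)$. Let $E(z,\alpha)$ be continuous on
$\oC\times[0,\infty)$, entire in $z$, and equal to
$g_1(z)g_2(\alpha-z)$ for real $z$. Then the restriction of
$g_1\overline{g_2}$ to $(0,\infty)$ extends to a function $h$
holomorphic for $\Re z>0$, and $|h(z)|=|E(z,2\Re z)|$.
\end{lemma}

{\it Proof.} If $E\equiv0$, then $g_1(x)g_2(x)=E(x,2x)=0$ for $x>0$,
and we take $h=0$. Otherwise, we show that $g_1$ and $g_2$ extend to
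entire functions. Then $E(z,\alpha)=g_1(z)g_2(\alpha-z)$ for all
$z\in\oC$, and $h(z)=g_1(z)\overline{g_2(\bar z)}$ has the stated
properties.

Choose $0\le\alpha_1<\alpha_2$ such that the entire function
$P(z)=\int_{\alpha_1}^{\alpha_2}E(z,\alpha)\,d\alpha$ is not
identically zero, and put
$P_1=P'+E(\cdot,\alpha_2)-E(\cdot,\alpha_1)$. For real $z$,
\[
P(z)=g_1(z)\int_{\alpha_1-z}^{\alpha_2-z}g_2(u)\,du,\qquad
P_1(z)=g_1'(z)\int_{\alpha_1-z}^{\alpha_2-z}g_2(u)\,du,
\]
so $Pg_1'=P_1g_1$. For all but countably many real $x_0$, the line
$\Re z=x_0$ contains no zeros of $P$. Fix such an $x_0$ and any $b>0$.
Then $g_1(x_0)\ne0$, and $P$ has no zeros in some rectangle
$|\Re z-x_0|<\varepsilon$, $|\Im z|<b$. The formula
$g_1(x_0)\exp\int_{x_0}^zP_1/P$ extends $g_1$ to a holomorphic
function without zeros in this rectangle. For each real $w_0\ge-x_0$,
the formula
\[
g_2(w)=E(\alpha-w,\alpha)/g_1(\alpha-w),\qquad\alpha=x_0+w_0,
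\]
now extends $g_2$ to the rectangle $|\Re w-w_0|<\varepsilon$,
$|\Im w|<b$. These extensions agree on overlaps, because they agree on
the real axis. Since $x_0$ and $b$ can be arbitrarily large, $g_2$ is
entire. Replacing $E(z,\alpha)$ by $E(\alpha-z,\alpha)$ interchanges
$g_1$ and $g_2$, so $g_1$ is entire too. The lemma is proved.

\begin{lemma}\label{L5}
Let $0<\lambda<L$, and let $h$ be continuous on $(0,\infty)^2$.
Suppose that $h$ extends holomorphically to the right half-plane in
either variable when the other is positive, and that for every
$\varepsilon>0$,
\begin{equation}
\begin{aligned}
|h(z,\beta)|&\le C_\varepsilon\exp\{\lambda(\Im z)^2-L\beta\Im z+\varepsilon(|z|^2+\beta^2)\},\\
|h(\alpha,w)|&\le C_\varepsilon\exp\{\lambda(\Im w)^2+L\alpha\Im w+\varepsilon(\alpha^2+|w|^2)\}.
\end{aligned}
\label{6.1}
\end{equation}
Then $h\equiv0$.
\end{lemma}

{\it Proof.} We first continue $h$ in both variables, by the argument
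of the Malgrange-Zerner flat tube theorem~\cite{E}. Let $\psi>0$ and
$\delta>0$ satisfy $\psi+2\delta<\pi/2$, and put
\[
G(\zeta_1,\zeta_2)=h(e^{\zeta_1},e^{\zeta_2})
\exp\{-Be^{2\zeta_1-i\psi}-Be^{2\zeta_2+i\psi}-\zeta_1^2-\zeta_2^2\}.
\]
If $B$ is large, then $|G|\le Ce^{-|\Re\zeta|^2}$ whenever $\Im\zeta$
belongs to the cross
\[
\bigl([-\delta,\psi+\delta]\times\{0\}\bigr)\cup
\bigl(\{0\}\times[-\psi-\delta,\delta]\bigr).
\]
Shifting one contour at a time, we find that the Fourier transform of
$G|_{\oR^2}$ satisfies $|\hat G(\omega)|\le Ce^{-\omega\cdot b}$ for
every $b$ in the cross, and hence for every $b$ in its convex hull
$\Pi$. The inversion formula extends $G$ holomorphically to the tube
over the interior of $\Pi$, and the extension is bounded over compact
subsets of this interior. The resulting continuations of $h$ agree
with the given ones and, for different $\psi$ and $\delta$, with each
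other, because all of them coincide at real points.

The segment joining $(\psi,0)$ to $(0,-\psi)$ lies in the interior of
$\Pi$. Hence, for $\varrho>0$, the function
$h(e^\zeta,\varrho e^{\zeta-i\psi})$ is holomorphic in the closed
strip $0\le\Im\zeta\le\psi$ and is bounded there by
$C\exp\{Ce^{2|\Re\zeta|}\}$. Let $r=e^{\Re\zeta}$. By~\eqref{6.1}, on
the lower and upper edges it is bounded, respectively, by
\begin{gather*}
C_\varepsilon\exp\{r^2[\lambda\varrho^2\sin^2\psi-L\varrho\sin\psi+\varepsilon(1+\varrho^2)]\},\\
C_\varepsilon\exp\{r^2[\lambda\sin^2\psi-L\varrho\sin\psi+\varepsilon(1+\varrho^2)]\}.
\end{gather*}
Put $c=(L-\lambda)/2$ and fix a small $\varepsilon$. Both square
brackets are at most $-c$ for all $\varrho$ near $1$ and $\psi$ near
$\pi/2$. We multiply the function by
$\exp\{ce^{2\zeta-i\psi}/\cos\psi\}$, whose modulus on both edges is
$e^{cr^2}$. Since $2<\pi/\psi$, the Phragm\'en-Lindel\"of principle
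shows that the product is bounded by $C_\varepsilon$ in the whole
strip. On the middle line, this gives
\begin{equation}
|h(re^{i\psi/2},\varrho re^{-i\psi/2})|\le C_\varepsilon\,e^{-cr^2/\cos\psi},
\label{6.2}
\end{equation}
with $C_\varepsilon$ independent of $\psi$ and $\varrho$.

For any $b>0$, the function $\Gamma(\tau)=h(be^\tau,be^{-\tau})$ is
holomorphic near the strip $0\le\Im\tau<\pi/4$. By~\eqref{6.2}, it
tends to zero as $\Im\tau\to\pi/4$, uniformly for small $|\Re\tau|$.
The reflection principle implies that $\Gamma\equiv0$. The points
$(be^\tau,be^{-\tau})$ with $b>0$ and real $\tau$ cover
$(0,\infty)^2$, which completes the proof.

\begin{theorem}\label{T4}
Let $\varphi$, $\psi_1$, $\psi_2$ be independent free massless
Hermitian scalar fields, and let $\phi_j=\varphi\,{:}\psi_j^2{:}$. Let
$f_1,f_2\in S(\oR^4)$ be any test functions such that
$\phi_1(f_1)\Omega\ne0$ and $\phi_2(f_2)\Omega\ne0$. If~\eqref{5.1}
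holds, then $a\le1/4\ell^2$.
\end{theorem}

{\it Proof.} Suppose again that $1/4a<\lambda<\ell^2$. By the spectrum
condition, there are $q_1,q_2\in V^+$ with $\hat f_j(q_j)\ne0$. We
have
\[
[\phi_1(y_1),\phi_2(y_2)]=[\varphi(y_1),\varphi(y_2)]\,
{:}\psi_1^2{:}(y_1)\,{:}\psi_2^2{:}(y_2).
\]
The spectral measure of the two-point function of ${:}\psi_j^2{:}$ is
the massless two-particle phase space, which is a positive multiple of
Lebesgue measure on $V^+$. Hence~\eqref{5.3}, with $m=0$, gives
\[
\|T(\xi)\|^2=\mathrm{const}\int_{V^+\times V^+}|U(\xi;k,l)|^2\,dk_1dk_2 .
\]
For $k_j\in q_j+\bar V^+$, a ball of a fixed radius about $k_j$ lies
in $V^+$. Applying~\eqref{5.2} in the variables $(\xi,k_1,k_2)$, we
obtain for these $k_j$
\[
|U|+|\partial_0U|\le C(1+|k_1|+|k_2|)^Me^{-|\bxi|^2/4\lambda},\qquad\xi^0=0 .
\]
Recall that
$\hat f_1(k_1+p)\hat f_2(k_2-p)=A_k(l+p)\,e^{i(l+p)\theta k}$. By
Lemma~\ref{L3}, this product coincides for real null $p$ with an
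entire function $\mathcal A(p;k_1,k_2)$ of $p$ such that
\begin{equation}
|\mathcal A(p;k_1,k_2)|\le C(1+|k_1|+|k_2|+|p|)^M
\exp\{\lambda|\Im\mathbf p|^2-(\Im p)\theta k\}.
\label{6.3}
\end{equation}
By dominated convergence, $\mathcal A$ is jointly continuous in all
its arguments.

Choose $n,n'\in\cN$ with $n\theta n'=\ell^2$, and put
\[
g_j(\alpha,\beta)=\hat f_j(q_j+\alpha n+\beta n'),\qquad h=g_1\overline{g_2}.
\]
For fixed $\beta>0$, the function
\[
E(z,\alpha)=\mathcal A(zn;\,q_1+\beta n',\,q_2+\alpha n+\beta n'),\qquad\alpha\ge0,
\]
equals $g_1(z,\beta)g_2(\alpha-z,\beta)$ for real $z$. With these
arguments, $n\theta k=\ell^2\beta+n\theta(q_1+q_2)/2$. By
Lemma~\ref{L4} and~\eqref{6.3}, $h(\cdot,\beta)$ extends to the right
half-plane, and
\[
|h(z,\beta)|\le C(1+|z|+\beta)^M
\exp\{\lambda(\Im z)^2-\ell^2\beta\Im z+C|\Im z|\}.
\]
This implies the first inequality in~\eqref{6.1} with $L=\ell^2$.
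Interchanging $n$ and $n'$ and using $n'\theta n=-\ell^2$, we obtain
the second. By Lemma~\ref{L5}, $h$ vanishes on $(0,\infty)^2$. By
continuity, $\hat f_1(q_1)\overline{\hat f_2(q_2)}=h(0,0)=0$, contrary
to the choice of $q_1$ and $q_2$. Theorem~\ref{T4} is proved.

\section{Conclusion}\label{S7}

The twist deformation determines a definite length $\ell$, given
by~\eqref{1.1}. For the models of Theorems~\ref{T3} and~\ref{T4} and
for the test functions allowed there, we have shown that
\[
\limsup_{|\bxi|\to\infty}\,\frac1{|\bxi|^2}\log\sup_{|\xi^0|\le t_0}\|T(\xi)\|
\ge-\frac1{4\ell^2}.
\]
By Theorem~\ref{T2}, equality holds for the function~\eqref{4.2}, and
with this function no Wightman theory gives a slower decrease.
Comparison with Theorem~\ref{T1} shows that the Gaussian limit arises
from averaging the two fields separately.

The constant is optimal for the class of all Wightman theories, but
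need not be so in an individual theory. For a free field, for example,
$T(\xi)$ coincides with its undeformed counterpart. We have not
characterized the theories that saturate the bound. Nor do we claim
that the term $cd^\sigma$ in~\eqref{4.3} is best possible, and for
theories with a mass gap we have proved optimality only among test
functions with entire Fourier transforms.

\end{document}
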